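\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\mathbf w}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Sharp decay with a repulsive Coulomb potential]{Sharp pointwise decay for the Schr\"odinger equation with a repulsive Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dispersive decay rate of the Hamiltonian $H=-\Delta+\frac{q}{|x|}$, $q>0$, on $\R^n$ for every $n\geq2$, with no symmetry assumption. The norm of $e^{-itH}:L^1\to L^\infty$ is comparable to $|t|^{-n/2}(1+q^2|t|)^{1/18}$ for all $t\ne0$, and every $L^{p'}\to L^p$ bound obtained from this by interpolation is sharp. In three dimensions the long-time rate is therefore $t^{-13/9}$. The free rate is restored by the weight $(1+q|x|)^{1/12}$ or, for $n\ge3$, by $L^s$ integrability in the angle with $s>4/3$, and both exponents are optimal. The proof represents the propagator by a one-dimensional oscillatory integral whose only degeneracy is a fold.
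\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
This paper concerns the rate at which waves disperse under
\[
H=-\Delta+\frac{q}{|x|},\qquad q>0,\quad x\in\R^n,\quad n\geq 2 .
\]
We realize $H$ as the self-adjoint operator with form domain $H^1(\R^n)$. For $n=3$ this is the usual operator on $H^2(\R^3)$, and the equation $i\partial_t\psi=H\psi$ governs the relative motion of two like charges.

The natural benchmark is the free estimate
\begin{equation}\label{free}
\|e^{it\Delta}f\|_{L^p}\les |t|^{-\frac n2(1-\frac2p)}\|f\|_{L^{p'}},\qquad 2\le p\le\infty .
\end{equation}
Black, Toprak, Vergara and Zou \cite{BTVZ} proved that $e^{-itH}$ obeys the case $p=\infty$ of \eqref{free} when $n=3$, $|t|\geq1$ and $f$ is radial. Our main theorem shows that for general data the free rate fails for every $p>2$, and it identifies the correct rate.

\begin{theorem}\label{thm.main}
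Let $n\geq2$ and $q>0$. For all $t\neq0$ and $2\leq p\leq\infty$,
\begin{equation}\label{eq.main}
\|e^{-itH}\|_{L^{p'}(\R^n)\to L^p(\R^n)}\sim\Big(|t|^{-\frac n2}\,(1+q^2|t|)^{\frac1{18}}\Big)^{1-\frac2p},
\end{equation}
where the constants in the upper and lower bounds depend only on $n$. Moreover, there is a number $c_n\in(0,\infty)$ such that
\begin{equation}\label{eq.limit}
|t|^{\frac n2}(q^2|t|)^{-\frac1{18}}\,\|e^{-itH}\|_{L^1\to L^\infty}\longrightarrow c_n\qquad\text{as }q^2|t|\to\infty .
\end{equation}
\end{theorem}

The loss comes from data that lie far from the origin and are concentrated in angle. To quantify this, set
\[
\|f\|_{L^1_rL^s_\eta}=\int_0^\infty\|f(r\,\cdot)\|_{L^s(\Sp^{n-1})}\,r^{n-1}\,dr .
\]

\begin{theorem}\label{thm.free}
Let $n\geq2$ and $q>0$. Let $s>\frac43$ if $n\geq3$, and $s>2$ if $n=2$. Then for all $t\neq0$,
\begin{align}
\|e^{-itH}f\|_{L^\infty}&\leq C_{n,s}\,|t|^{-\frac n2}\,\|f\|_{L^1_rL^s_\eta},\label{eq.angular}\\
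\|e^{-itH}f\|_{L^\infty}&\leq C_{n}\,|t|^{-\frac n2}\,\big\|(1+q|x|)^{\frac1{12}}f\big\|_{L^1}.\label{eq.weight}
\end{align}
For each fixed $n\ge 2$ and $q>0$, estimate \eqref{eq.angular} is false if $1\le s\leq\frac43$, and \eqref{eq.weight} is false with any exponent smaller than $\frac1{12}$.
\end{theorem}

For radial $f$ the norm on the right of \eqref{eq.angular} is a multiple of $\|f\|_{L^1}$. Thus Theorem~\ref{thm.free} contains the theorem of \cite{BTVZ} and extends it to all dimensions $n\ge2$ and all times, with a constant independent of $q$. It also gives the free rate on each fixed angular momentum sector. For $n\geq3$, the choice $s=2$ and the Cauchy--Schwarz inequality give the free rate whenever $(1+|x|)^bf\in L^2$ for some $b>n/2$. We do not decide whether \eqref{eq.angular} holds for $n=2$ and $\frac43<s\le2$.

\subsection{Prior work}
For potentials with fast enough decay, dispersive estimates are obtained by perturbation theory; see \cite{JSS,GS,RSchlag}. Inverse square potentials are treated in \cite{FFFP}. For the repulsive Coulomb potential, the closest result to ours is the radial estimate of \cite{BTVZ}, which rests on Bessel and Airy approximations of the distorted Fourier basis. Xie \cite{Xie} reports work in preparation by Black, Toprak and Zou giving a non-radial bound that decays more slowly than $|t|^{-3/2}$. We have not seen that work, and it may overlap with the upper bound in \eqref{eq.main} for $n=3$. We know of no earlier lower bound that excludes the free rate.

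Mizutani \cite{Miz} proved the full range of global Strichartz estimates for $H$ when $n\geq3$. By Theorem~\ref{thm.main}, these hold even though each of the fixed-time estimates from which they are usually deduced is false. In the attractive case, Gao, Jia and Zhang \cite{GJZ} found the sharp rate $|t|^{-1}$ on the continuous subspace in $\R^3$, where the slow decay is a zero-energy effect. Hoshiya and Taira \cite{HT} treat attractive Coulomb-like potentials on the line.

Our formula for the kernel descends from Hostler's integral for the Coulomb Green function \cite{Hos64,Hos70}, which is also the starting point of \cite{GJZ}. A series for the propagator was derived by Blinder \cite{Bl}. The fact that these kernels depend on only two spatial variables is the quantum form of Lambert's theorem; see \cite{KKK}, where caustics at fixed energy are also discussed. Airy asymptotics at a fold are classical \cite{CFU}, and caustics are known to cause losses in dispersive estimates for waves in convex domains \cite{ILP}.

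\subsection{Overview of the proof}
Following Hostler, we use the variables
\begin{equation}\label{uw}
u=|x|+|y|,\qquad w=\sqrt{2(|x||y|+x\cdot y)},\qquad\text{so that}\quad u^2-w^2=|x-y|^2 .
\end{equation}
The potential enters through the function
\begin{equation}\label{tau}
\tau(\xi,m)=\int_{-1}^1\frac{d\lambda}{\ell_\lambda(\xi,m)},\qquad \ell_\lambda(\xi,m)=(1-\lambda^2)\xi+(1+\lambda^2)m .
\end{equation}
For $z\in\C\setminus(-\infty,0]$, with $\xi=c+i\sigma$ and any $c>0$, define
\begin{equation}\label{F}
F(z,x,y)=\frac{z^{-n/2}}{(2\pi)^n}\int_{\R^{n-1}}\int_\R\exp\Big(\xi^2-|\theta|^2-\frac{u\xi-w\theta_1}{\sqrt z}-q\sqrt z\,\tau(\xi,|\theta|)\Big)\,d\sigma\,d\theta .
\end{equation}
We show that $K_t(x,y)=F(it,x,y)$ is the kernel of $e^{-itH}$. Formally, \eqref{F} is the inverse Laplace transform of Hostler's integral, rewritten by means of the identity $\tau(k\cosh\rho,k\sinh\rho)=k^{-1}\log\coth(\rho/2)$. We verify it directly, so that no spectral theory of $H$ is needed.

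For $t>0$ we pass to the dimensionless quantities
\begin{equation}\label{scaled}
U=\frac{u}{2\sqrt t},\qquad W=\frac{w}{2\sqrt t},\qquad g=q\sqrt t .
\end{equation}
Because $\tau$ is convex, the $\xi$-integral has a non-degenerate saddle point, and it can be evaluated along a straight line through that point. What remains is an oscillatory integral in $m=|\theta|$ with phases $\varphi(m)\pm2Wm$. The main step is to prove that $\varphi''$ has exactly one zero $m_*$, and that this zero is simple, uniformly in $U$ and $g$. With $W_*=\varphi'(m_*)/2$, this leads to
\begin{equation}\label{kernelbound}
|K_t(x,y)|\les t^{-\frac n2}\Big(1+\min\Big\{W_*^{\frac13},\,\Big|\frac W{W_*}-1\Big|^{-\frac14}\Big\}\Big),\qquad W_*^2(U+W_*)\sim g .
\end{equation}
All of our upper bounds follow from \eqref{kernelbound}. The lower bounds follow from an Airy approximation of $K_t$ at the caustic $W=W_*$, in the region $|x|\sim|y|\sim q^{1/3}t^{2/3}$.

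\subsection{Notation and conventions}
\begin{itemize}
\item $A\les B$ means $A\leq CB$, and $A\sim B$ means $A\les B\les A$. Unless stated otherwise, $C$ depends only on $n$ and on the number of derivatives taken.
\item $\omega=e^{i\pi/4}$ and $D=m\,\partial_m$. A prime on a function of $m$ denotes $\partial_m$.
\item A \emph{symbol} is a smooth function $A$ on $(0,\infty)$ with $|D^jA|\les1$ for all $j\geq0$.
\item $\beta=1-\lambda^2$, and integrals in $\lambda$ run over $[-1,1]$.
\item $\chi$ is a fixed smooth function, supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$.
\item $J(v)=\int_{\Sp^{n-2}}e^{-iv\eta_1}\,d\eta$. For $n=2$ this means $J(v)=2\cos v$.
\item Since $K_{-t}=\overline{K_t}$, we take $t>0$ in Sections \ref{sec.phase}--\ref{sec.proof}.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec.phase} reduces $K_t$ to a one-dimensional integral and describes its phase. Section~\ref{sec.caustic} proves \eqref{kernelbound} and the Airy approximation. Both theorems are deduced in Section~\ref{sec.proof}. Formula \eqref{F} is justified in the Appendix.

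\section{Kernel approximation: Phase and amplitude}\label{sec.phase}

The results of this section needed later are Propositions~\ref{prop.rep} and~\ref{prop.fold} and Lemma~\ref{lem.N}. Throughout, $U,W\geq0$ and $g>0$ are arbitrary. For $\xi,m>0$ we have
\begin{equation}\label{ellsize}
(1-|\lambda|)\xi+m\leq\ell_\lambda(\xi,m)\leq2\big((1-|\lambda|)\xi+m\big),\qquad\text{hence}\qquad\int\ell_\lambda^{-2}\,d\lambda\sim\frac1{m(\xi+m)} .
\end{equation}
Since $\Re\ell_\lambda(\xi,m)=\ell_\lambda(\Re\xi,\Re m)$, the function $\tau$ is holomorphic for $\Re\xi>0$, $\Re m>0$, and there
\begin{equation}\label{taubound}
\Re\tau>0,\qquad|\tau(\xi,m)|\leq\frac2{\Re\xi}\log\Big(1+\frac{\Re\xi}{\Re m}\Big).
\end{equation}

\subsection{Reduction to one variable}
Fix $m>0$. A point $P>0$ is critical for $\xi\mapsto(\xi-U)^2+g\tau(\xi,m)$ exactly when
\begin{equation}\label{crit}
2(P-U)=g\int\beta\,\ell^{-2}\,d\lambda,\qquad\ell:=\ell_\lambda(P,m).
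\end{equation}
The left side increases with $P$, while the right side is positive and decreasing. So \eqref{crit} has a unique solution $P>U$. It is smooth in $(m,U)$ and strictly increasing in $U$. From now on $\ell$ is evaluated at this $P$, and we put
\[
\Sigma(m)=(P-U)^2+g\tau(P,m),\qquad\varphi(m)=m^2-\Sigma(m).
\]

\begin{lemma}\label{lem.P}
We have $g\int\beta^2\ell^{-3}\,d\lambda\leq2$. Also $|D^j\log\ell|\les1$ for $j\geq1$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
Since $\beta P\leq\ell$, equation \eqref{crit} bounds the first expression by $2(P-U)/P\le2$.

For the second claim, write \eqref{crit} as $\Phi=0$, where
\[
\Phi=\log\Big(2U+g\int\beta\ell^{-2}\,d\lambda\Big)-\log(2P),
\]
and regard $\log P$ and $\log m$ as independent variables. Every derivative of $\ell$ in these variables lies between $0$ and $\ell$. Hence all derivatives of $\log\ell$ and of $\Phi$ of positive order are $O(1)$. Moreover $\partial\Phi/\partial\log P\leq-1$. Implicit differentiation and induction give $|D^j\log P|\les1$ for $j\geq1$, and the chain rule finishes the proof.
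\end{proof}

\begin{prop}\label{prop.rep}
Define
\begin{equation}\label{adef}
a(m)=\int_\R e^{-\sigma^2(1+R(m,\sigma))}\,d\sigma,\qquad R(m,\sigma)=g\int\frac{\beta^2\ell^{-3}}{1+i\omega\sigma\beta/\ell}\,d\lambda .
\end{equation}
Then $a$ is a symbol, the limit
\begin{equation}\label{Idef}
I(U,W,g)=\lim_{\eps\downarrow0}\int_0^\infty m^{n-2}e^{i\varphi(m)}J(2Wm)\,a(m)\,e^{-\eps m^2}\,dm
\end{equation}
exists, and in the variables \eqref{scaled},
\begin{equation}\label{KI}
K_t(x,y)=(2\pi)^{-n}\omega^{1-2n}\,t^{-n/2}e^{iU^2}I(U,W,g).
\end{equation}
\end{prop}

\begin{proof}
Let $k(v)=(1+i\omega v)^{-1}$ for $v\in\R$. All the functions $(v\partial_v)^jk$ are bounded. Writing $v=\sqrt2(1+b)$, we find
\[
\Re k(v)=\frac{-b}{2b^2+2b+1}\geq-\frac14 .
\]
By Lemma~\ref{lem.P} it follows that $\Re R\geq-\frac12$ and $|D^jR|\les1$, uniformly in $\sigma$. Thus $|D^ja|\les\int(1+\sigma^2)^je^{-\sigma^2/2}\,d\sigma\les1$.

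Now take $\sqrt z=\omega\sqrt t$ in \eqref{F}, complete the square in $\xi$, and use polar coordinates in $\theta$. By Theorem~\ref{thm.kernel},
\begin{equation}\label{polar}
K_t=(2\pi)^{-n}\omega^{-n}t^{-n/2}e^{iU^2}\int_0^\infty m^{n-2}e^{-m^2}J(2\omega Wm)\,\Theta(m)\,dm,
\end{equation}
where
\[
\Theta(m)=\int_\R\exp\big((\xi-U/\omega)^2-\omega g\,\tau(\xi,m)\big)\,d\sigma,\qquad\xi=c+i\sigma .
\]
The function $\Theta$ is holomorphic for $\Re m>0$, and it does not depend on $c>0$ by Cauchy's theorem. Choosing $c=4g$ in \eqref{taubound} shows that $|\Theta(m)|\leq C_{U,g}(1+|m|^{-1/2})$ for $|\arg m|\leq\pi/4$.

Insert the factor $e^{-i\eps m^2}$ in \eqref{polar}; by dominated convergence, the original integral is recovered as $\eps\downarrow0$. In the sector $-\pi/4\leq\arg m\leq0$ the function $e^{-(1+i\eps)m^2}$ has Gaussian decay, while $J$ grows at most exponentially. We may therefore rotate the contour to the ray $\omega^{-1}\R_+$. The integral in \eqref{polar} becomes
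\[
\omega^{1-n}\lim_{\eps\downarrow0}\int_0^\infty m^{n-2}e^{im^2-\eps m^2}J(2Wm)\,\Theta(m/\omega)\,dm .
\]
This step is valid for all $U,W\geq0$.

It remains to show that $\Theta(m/\omega)=e^{-i\Sigma(m)}a(m)$ for $m>0$. Parametrize the line $\Re\xi=P/\sqrt2$ by $\xi=(P+\nu)/\omega$ with $\nu=i\omega\sigma$. As $\tau$ is homogeneous of degree $-1$, the exponent in $\Theta(m/\omega)$ equals $-i[(P+\nu-U)^2+g\tau(P+\nu,m)]$. We expand it using the identity
\[
\frac1{\ell+\beta\nu}=\frac1\ell-\frac{\beta\nu}{\ell^2}+\frac{\beta^2\nu^2}{\ell^3(1+\beta\nu/\ell)} .
\]
The terms linear in $\nu$ cancel by \eqref{crit}. Since $\nu^2=-i\sigma^2$, the exponent is $-i\Sigma-\sigma^2(1+R)$, as required.
\end{proof}

\subsection{The fold}
Let
\[
N=g\int(1+\lambda^2)\ell^{-2}\,d\lambda,\qquad h=\ell'=\beta P'+1+\lambda^2,\qquad B=g\int h^2\ell^{-3}\,d\lambda .
\]

\begin{lemma}\label{lem.N}
We have
\begin{equation}\label{ders}
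\varphi'=2m+N,\qquad\varphi''=2-2(P')^2-2B,\qquad\varphi'''=6g\int h^3\ell^{-4}\,d\lambda,
\end{equation}
as well as
\begin{equation}\label{Nbounds}
N\sim\frac g{m(P+m)},\qquad|D^jN|\les N,\qquad-N'\sim B\sim\frac Nm .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Sigma'=2(P-U)P'-g\int h\ell^{-2}\,d\lambda$, which equals $-N$ by \eqref{crit}. Differentiate the same expression again, using $h'=\beta P''$. The coefficient of $P''$ vanishes by \eqref{crit}, so $\Sigma''=2(P')^2+2B$. One more derivative gives
\[
\Sigma'''=4P''\Big(P'+g\int\beta h\ell^{-3}\,d\lambda\Big)-6g\int h^3\ell^{-4}\,d\lambda .
\]
The bracket vanishes, as one sees by differentiating \eqref{crit}. This proves \eqref{ders}.

The first two claims in \eqref{Nbounds} follow from \eqref{ellsize} and Lemma~\ref{lem.P}. They give $2B\leq-N'\les N/m$, so it remains to bound $B$ from below. Put $\beta_0=m/(P+m)$. Where $\lambda>0$ and $\beta<\beta_0$, we have $\ell\leq3m$ and $|d\lambda|\geq\frac12|d\beta|$. Also $h=2+(P'-1)\beta$, and $\int_0^{\beta_0}(2+b\beta)^2\,d\beta\geq\beta_0$ for every real $b$. Therefore $B\gtrsim g\beta_0m^{-3}\sim N/m$.
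\end{proof}

\begin{prop}\label{prop.fold}
The function $\varphi''$ has exactly one zero $m_*$, and $\varphi'''(m_*)>0$. Put $W_*=\frac12\varphi'(m_*)$. Then:
\begin{enumerate}
\item $|\varphi''(m)|\gtrsim1$ if $m\notin(m_*/2,2m_*)$;
\item for $m\in[m_*/4,4m_*]$, $m\ne m_*$,
\[
\frac{\varphi''(m)}{m-m_*}\sim\frac1{m_*},\qquad\varphi'(m)-2W_*\sim\frac{(m-m_*)^2}{m_*};
\]
\item $W_*\sim m_*$ and $W_*^2(U+W_*)\sim g$;
\item $m_*$ and $W_*$ are smooth in $U$, and $W_*$ is strictly decreasing in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that there is an absolute constant $c_0>0$ such that
\begin{equation}\label{key}
|\varphi''(m)|\leq c_0\quad\Longrightarrow\quad m\varphi'''(m)\gtrsim1 .
\end{equation}
If $|\varphi''|\leq1$, then $1\leq-N'\leq3$. By \eqref{Nbounds}, this gives $N\sim m$ and $B\geq c_0$ for an absolute $c_0\in(0,1]$. If in fact $|\varphi''|\leq c_0$, then \eqref{ders} yields
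\[
(P')^2=1-\tfrac12\varphi''-B<1 .
\]
Hence $h\geq2\lambda^2$, and the integrand in the formula for $\varphi'''$ is non-negative. Keeping only the region $\beta<\beta_0/2$, where $\lambda^2\geq\frac12$ and $\ell\le 3m$, we obtain $\varphi'''\gtrsim g\beta_0m^{-4}\sim N/m^2\sim1/m$. This is \eqref{key}.

Since $N$ is positive and decreasing, $-N'\sim N/m$ tends to $\infty$ as $m\to0$ and to $0$ as $m\to\infty$. So $\varphi''=2+N'$ has a zero $m_*$. By \eqref{key}, as a function of $\log m$, $\varphi''$ increases at a rate $\gtrsim1$ whenever it lies in $[-c_0,c_0]$. It therefore crosses this interval only once. Thus $\varphi''$ has the sign of $m-m_*$, and
\[
|\varphi''(m)|\gtrsim\min\{1,|\log(m/m_*)|\}.
\]
This proves (1) and the lower bound for $\varphi''$ in (2). For $m\sim m_*$ we have $N(m)\sim N(m_*)\sim m_*$, so $|\varphi'''|=|N''|\les1/m_*$. This gives the upper bound, and the second part of (2) follows by integration.

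Next, $2W_*=2m_*+N(m_*)\sim m_*$. By \eqref{crit} we have $U\leq P\leq U+N/2$, so $P+m_*\sim U+m_*$ at $m=m_*$. The first formula in \eqref{Nbounds} now gives $m_*^2(U+m_*)\sim g$, which proves (3).

The smoothness in (4) follows from the implicit function theorem. Finally, $2W_*=\min_m(2m+N)$, and $N$ is strictly decreasing in $U$ because $P$ is strictly increasing.
\end{proof}

\section{Kernel approximation: The caustic}\label{sec.caustic}

We now estimate $I$ uniformly (Proposition~\ref{prop.bound}) and find its profile near $W=W_*$ (Proposition~\ref{prop.airy}). Two standard facts are used. The first is van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St}: on any interval, for real $\Phi$,
\begin{equation}\label{vdc}
\Big|\int e^{i\Phi}A\,dm\Big|\les\big(\|A\|_\infty+\|A'\|_1\big)\cdot\begin{cases}(\inf|\Phi''|)^{-1/2},\\(\inf|\Phi'|)^{-1}&\text{if $\Phi'$ is monotone.}\end{cases}
\end{equation}
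The second is the large-argument expansion of Bessel functions \cite[\S10.17]{NIST}:
\begin{equation}\label{bessel}
J(v)=v^{-\frac{n-2}2}\big(e^{iv}b_+(v)+e^{-iv}b_-(v)\big).
\end{equation}
Here each $(v\partial_v)^jb_\pm$ is bounded on every half-line $v\geq c>0$, and $b_\pm$ have non-zero limits at infinity.

\subsection{Uniform bounds}

\begin{lemma}\label{lem.piece}
Let $A$ be a symbol supported in $[M/4,4M]$, and let
\[
T=\int m^{n-2}e^{i\varphi(m)}J(2Wm)A(m)\,dm .
\]
There is an absolute constant $C_0\geq4$ such that the following hold.
\begin{enumerate}
\item If $M\leq1$, then $|T|\les M^{n-1}$.
\item If $M\geq1$ and $W/\varphi'(M)\notin[C_0^{-1},C_0]$, then $|T|\les M^{-1}$.
\item If $M\geq1$ and $W/\varphi'(M)\in[C_0^{-1},C_0]$, then
\[
T=\int e^{i(\varphi(m)-2Wm)}A_-(m)\,dm+O(M^{-1}),
\]
where $A_\pm(m)=(m/2W)^{\frac{n-2}2}b_\pm(2Wm)A(m)$ are symbols. In particular, $\|A_-\|_\infty+\|A_-'\|_1\les1$.
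\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $J$ is bounded on $\R$. Let $M\geq1$. By Lemma~\ref{lem.N} we have $|D^j\varphi'|\les\varphi'$, so $\varphi'(m)\sim\varphi'(M)\geq2M$ on $[M/4,4M]$.

Suppose that a real phase satisfies $|\Phi'|\gtrsim\nu$ and $|D^j\Phi'|\les\nu$ on this interval, for some $\nu\gtrsim M$. Then for any symbol $\tilde A$ supported there, $n$ integrations by parts give
\begin{equation}\label{nonstat}
\Big|\int e^{i\Phi}\tilde A\,dm\Big|\les M(M\nu)^{-n}\les M^{1-2n}.
\end{equation}

If $W<\varphi'(M)/C_0$ with $C_0$ large, insert the definition of $J$ and apply \eqref{nonstat} with $\Phi=\varphi-2Wm\eta_1$, $\nu=\varphi'(M)$ and $\tilde A=(m/M)^{n-2}A$. This gives $|T|\les M^{-1}$.

If $W\geq\varphi'(M)/C_0$, then $m\les W$ and $Wm\gtrsim1$ on the support. Hence $A_\pm$ are symbols, and $T=\sum_\pm\int e^{i(\varphi\pm2Wm)}A_\pm\,dm$ by \eqref{bessel}. Estimate \eqref{nonstat} with $\nu=W$ always applies to the term with the plus sign. It applies to the other term when $W>C_0\varphi'(M)$.
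\end{proof}

\begin{lemma}\label{lem.local}
We have $I=I_*+O(1)$, where
\[
I_*=\int m^{n-2}e^{i\varphi(m)}J(2Wm)\,a(m)\chi(m/m_*)\,dm .
\]
\end{lemma}

\begin{proof}
The function $a(m)e^{-\eps m^2}(1-\chi(m/m_*))$ is a symbol, uniformly in $\eps$. Split it by a dyadic partition of unity and apply Lemma~\ref{lem.piece} with $M\in2^{\mathbb Z}$. The pieces of types (1) and (2) sum to $O(1)$.

For a piece of type (3) we have $2M+N(M)\sim W$, so either $M\sim W$ or $N(M)\sim W$. Since $-D\log N\sim1$ by \eqref{Nbounds}, there are only $O(1)$ such dyadic $M$. Each of these pieces is supported in at most two intervals on which $|\varphi''|\gtrsim1$, by Proposition~\ref{prop.fold}(1). It is therefore $O(1)$ by \eqref{vdc}. Now let $\eps\downarrow0$.
\end{proof}

\begin{prop}\label{prop.bound}
With $d=|W/W_*-1|$, we have $|I(U,W,g)|\les1+\min\{W_*^{1/3},d^{-1/4}\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.local} it suffices to bound $I_*$. We apply Lemma~\ref{lem.piece} with $M=m_*$. Only case (3) needs attention, so consider $\int e^{i(\varphi-2Wm)}A_-\,dm$.

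For any $L>0$, Proposition~\ref{prop.fold}(2) and \eqref{vdc} show that the region $|m-m_*|\geq L$ contributes $O((m_*/L)^{1/2})$. The rest contributes $O(L)$. The choice $L=m_*^{1/3}$ gives the bound $m_*^{1/3}\sim W_*^{1/3}$. This is enough if $d\leq m_*^{-4/3}$.

If $d>m_*^{-4/3}$, take $L=cm_*d^{1/2}$ with $c$ a small constant. The outer region contributes $O(d^{-1/4})$. In the inner region $0\leq\varphi'-2W_*\leq W_*d$, and so $|\varphi'-2W|\geq W_*d$. As $\varphi'$ is monotone on each side of $m_*$, estimate \eqref{vdc} bounds the inner part by a multiple of $(m_*d)^{-1}\leq d^{-1/4}$.
\end{proof}

Together with \eqref{KI} and Proposition~\ref{prop.fold}(3), this proves \eqref{kernelbound}.

\subsection{Airy function approximation: $g\gg1$}
We write $\varphi_1$, $R_1$, $m_1(U)$ and $W_1(U)$ for $\varphi$, $R$, $m_*$ and $W_*$ in the case $g=1$. Under the scaling $(m,U,g)\mapsto(\kappa m,\kappa U,\kappa^3g)$, the quantities $P$, $\ell$, $m_*$ and $W_*$ are multiplied by $\kappa$, and $\varphi$ is multiplied by $\kappa^2$. Define
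\[
S(U,W)=\varphi_1(m_1)-2Wm_1,\qquad\gamma(U)=\big(\tfrac12\varphi_1'''(m_1)\big)^{1/3}>0 .
\]
Both functions are smooth.

\begin{prop}\label{prop.airy}
There is a continuous function $\alpha:(0,\infty)\to\C\setminus\{0\}$ such that, with $W=W_1(U)+\kappa^{-4/3}\zeta$,
\[
\lim_{\kappa\to\infty}\kappa^{-1/3}e^{-i\kappa^2S(U,W)}I(\kappa U,\kappa W,\kappa^3)=\alpha(U)\Ai\big(-2\zeta/\gamma(U)\big),
\]
locally uniformly in $(U,\zeta)\in(0,\infty)\times\R$.
\end{prop}

\begin{proof}
Let $(U,\zeta)$ range over a compact set, on which the constants below may depend. For large $\kappa$, the integral $I_*$ falls under case (3) of Lemma~\ref{lem.piece}. By Lemma~\ref{lem.local} and rescaling,
\[
I(\kappa U,\kappa W,\kappa^3)=\kappa\int e^{i\kappa^2(\varphi_1(m)-2Wm)}A_\kappa(m)\,dm+O(1),
\]
where
\[
A_\kappa(m)=\Big(\frac m{2W}\Big)^{\frac{n-2}2}b_-(2\kappa^2Wm)\,\chi\Big(\frac m{m_1}\Big)\int_\R e^{-\sigma^2(1+R_1(m,\sigma/\kappa))}\,d\sigma .
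\]
We have $\|A_\kappa\|_\infty+\|A_\kappa'\|_1\les1$. By dominated convergence, $A_\kappa$ converges uniformly to a function $A_\infty$ that is continuous in $(m,U)$. Since $R_1(m,0)>0$ and $b_-(\infty)\neq0$, we have $A_\infty(m_1)\neq0$.

Substitute $m=m_1+\kappa^{-2/3}v$. The expression whose limit we seek becomes
\[
\int e^{i\Phi_\kappa(v)}A_\kappa(m_1+\kappa^{-2/3}v)\,dv+O(\kappa^{-1/3}),\qquad\Phi_\kappa(v)=\kappa^2\big(\varphi_1(m)-2Wm-S\big).
\]
By Taylor's theorem, $\Phi_\kappa(v)\to\frac13\gamma^3v^3-2\zeta v$ uniformly for bounded $v$. By Proposition~\ref{prop.fold}(2), on the support of the integrand $\partial_v\Phi_\kappa$ is monotone on each side of $0$ and is at least $cv^2-2|\zeta|$. So for large $L$ the region $|v|\geq L$ contributes $O(L^{-2})$ by \eqref{vdc}, uniformly in $\kappa$. Letting $\kappa\to\infty$ and then $L\to\infty$, we obtain the limit
\[
A_\infty(m_1)\int_\R e^{i(\gamma^3v^3/3-2\zeta v)}\,dv=\frac{2\pi A_\infty(m_1)}\gamma\Ai(-2\zeta/\gamma).\qedhere
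\]
\end{proof}

\section{Proof of Theorems~\ref{thm.main} and~\ref{thm.free}}\label{sec.proof}

\subsection{Upper bounds}

\begin{proof}[Proof of the upper bound in \eqref{eq.main}]
By \eqref{kernelbound} we have $W_*^{1/3}\les g^{1/9}=(q^2t)^{1/18}$, which gives the case $p=\infty$. The other cases follow by interpolation with the unitarity of $e^{-itH}$ on $L^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.weight}]
If $|W/W_*-1|\geq\frac12$, then $|K_t|\les t^{-n/2}$ by \eqref{kernelbound}. Otherwise $U\ge W\sim W_*>0$, and
\[
W_*^4\les W^2\,\frac gU=\frac{qw^2}{2u}\leq\frac{2q|x||y|}{|x|+|y|}\leq2q|y| .
\]
In both cases $|K_t(x,y)|\les t^{-n/2}(1+q|y|)^{1/12}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.angular}]
Fix $x$ and $r>0$, and let $y=r\eta$ with $\eta\in\Sp^{n-1}$. By H\"older's inequality it suffices to show that $\|K_t(x,r\,\cdot)\|_{L^{s'}}\leq C_{n,s}t^{-n/2}$. Note that $U$ and $W_*$ do not depend on $\eta$. If $x=0$, then $W=0$ and the claim follows from \eqref{kernelbound}. Otherwise $W^2=k(1+\hat x\cdot\eta)$, where $\hat x=x/|x|$ and $k=|x|r/(2t)$. For $0<\eps\leq\frac12$, the condition $|W/W_*-1|\leq\eps$ reads
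\[
(1-\eps)^2\,W_*^2/k\leq1+\hat x\cdot\eta\leq(1+\eps)^2\,W_*^2/k .
\]
This can hold only if $W_*^2/k\leq8$, and then it confines $\hat x\cdot\eta$ to an interval of length at most $32\eps$. The corresponding subset of the sphere has measure $O(\eps)$ if $n\geq3$ and $O(\eps^{1/2})$ if $n=2$. By \eqref{kernelbound}, the function $t^{n/2}K_t(x,r\,\cdot)$ is therefore uniformly bounded in $L^{4,\infty}(\Sp^{n-1})$ if $n\geq3$, and in $L^{2,\infty}(\Sp^1)$ if $n=2$. These spaces embed in $L^{s'}$ for the stated values of $s$.
\end{proof}

\subsection{Lower bounds}
Put $\kappa=g^{1/3}$, so that $\kappa^{1/3}=(q^2t)^{1/18}$. The function $W_1$ is positive, continuous and strictly decreasing. Hence there is a unique $U_c>0$ with $W_1(U_c)=U_c$, and $W_1(U)<U$ exactly when $U>U_c$.

If $|x|=|y|$ and $\vartheta$ is the angle between $x$ and $y$, then $w=u\cos(\vartheta/2)$. So every pair $0\leq w\leq u$ occurs in \eqref{uw}. Fix $U_0=2U_c$, and choose $x_0,y_0$ with
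\[
|x_0|=|y_0|=U_0/2,\qquad w(x_0,y_0)=W_1(U_0).
\]
The angle between them lies in $(0,\pi)$. Near $(x_0,y_0)$ the real functions
\[
\rho(x,y)=w-W_1(u),\qquad\Psi(x,y)=u^2+S(u,w)
\]
are smooth, and $\rho(x_0,y_0)=0$. By \eqref{KI} and Proposition~\ref{prop.airy}, as $\kappa\to\infty$,
\begin{equation}\label{profile}
t^{\frac n2}K_t(2\sqrt t\,\kappa x,2\sqrt t\,\kappa y)=\frac{\omega^{1-2n}}{(2\pi)^n}\,\kappa^{\frac13}e^{i\kappa^2\Psi}\Big[\alpha(u)\Ai\Big(-\frac{2\kappa^{4/3}\rho}{\gamma(u)}\Big)+o(1)\Big].
\end{equation}
This holds uniformly for $(x,y)$ near $(x_0,y_0)$ with $\kappa^{4/3}\rho$ bounded.

\begin{proof}[Proof of the lower bound in \eqref{eq.main}]
By \eqref{KI}, the quantity $t^{\frac n2(1-\frac2p)}\|e^{-itH}\|_{L^{p'}\to L^p}$ depends on $(q,t)$ only through $\kappa$. We may thus take $t=\frac14$.

Suppose first that $\kappa$ is large. For a small $\delta>0$ let
\[
E_1=\big\{x:\ |x-x_0|\leq\delta\kappa^{-1},\ |\nabla_x\rho(x_0,y_0)\cdot(x-x_0)|\leq\delta\kappa^{-4/3}\big\},
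\]
and define $E_2$ in the same way in the $y$ variable. On $E_1\times E_2$, Taylor's theorem gives
\[
\kappa^{4/3}|\rho|\leq2\delta+O(\kappa^{-2/3}),\qquad\kappa^2\Psi=\psi_1(x)+\psi_2(y)+O(\delta^2),
\]
with real affine functions $\psi_1,\psi_2$. Since $\Ai(0)\neq0$, it follows from \eqref{profile} that we can fix $\delta$, $\kappa_0$ and a constant $c\in\C\setminus\{0\}$, depending only on $n$, so that for $\kappa\geq\kappa_0$
\[
\big|e^{-i\psi_1(x)-i\psi_2(y)}K_t(\kappa x,\kappa y)-c\kappa^{1/3}\big|\leq\tfrac12|c|\kappa^{1/3}\quad\text{on }E_1\times E_2 .
\]
Let $f_j=e^{-i\psi_j(\cdot/\kappa)}\mathbf 1_{\kappa E_j}$. Because $|\kappa E_j|\gtrsim\kappa^{-1/3}$,
\[
\frac{\big|\iint f_1(x)K_t(x,y)f_2(y)\,dx\,dy\big|}{\|f_1\|_{L^{p'}}\|f_2\|_{L^{p'}}}\gtrsim\kappa^{\frac13}\big(|\kappa E_1|\,|\kappa E_2|\big)^{\frac1p}\gtrsim\kappa^{\frac13(1-\frac2p)} .
\]

For $\kappa\leq\kappa_0$ we need only show that the norm is $\gtrsim1$. It is unchanged if $H$ is replaced by the translate $H_X=-\Delta+q|x+X|^{-1}$. For $f\in C_c^\infty(\R^n)$ and $|X|\to\infty$,
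\[
(H_X+i)^{-1}(-\Delta+i)f-f=-(H_X+i)^{-1}\big(q|x+X|^{-1}f\big)\to0\quad\text{in }L^2 .
\]
So $H_X\to-\Delta$ in the strong resolvent sense, and hence $e^{-itH_X}\to e^{it\Delta}$ strongly \cite[Theorem~VIII.21]{RS}. Taking $f=e^{-|x|^2}$, we conclude that the norm is at least $|\langle e^{i\Delta/4}f,f\rangle|/\|f\|_{L^{p'}}^2\gtrsim1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.limit}]
The kernel is continuous, so the expression in \eqref{eq.limit} equals $(2\pi)^{-n}Y(\kappa)$, where
\[
Y(\kappa)=\kappa^{-1/3}\sup_{0\leq W\leq U}|I(\kappa U,\kappa W,\kappa^3)| .
\]
Let $Y_\infty=\max_\R|\Ai|\cdot\sup_{U>U_c}|\alpha(U)|>0$. Proposition~\ref{prop.airy} gives $\liminf Y\geq Y_\infty$. In particular $Y_\infty<\infty$, by the upper bound in \eqref{eq.main}.

Conversely, take $\kappa_j\to\infty$ and pairs $W^{(j)}\le U^{(j)}$ along which $\kappa^{-1/3}|I|$ tends to $\limsup Y>0$. By Proposition~\ref{prop.bound}, for large $j$ the numbers $W_1(U^{(j)})$ are bounded below and the numbers $\kappa_j^{4/3}|W^{(j)}/W_1(U^{(j)})-1|$ are bounded above. Since $W_1^2(U+W_1)\sim1$, both $U^{(j)}$ and $\kappa_j^{4/3}(W^{(j)}-W_1(U^{(j)}))$ are bounded. Along a subsequence they converge to some $U$ and $\zeta$. Then $W_1(U)\leq U$, so $U\geq U_c$, and Proposition~\ref{prop.airy} gives $\limsup Y\leq Y_\infty$. Thus \eqref{eq.limit} holds with $c_n=(2\pi)^{-n}Y_\infty$.
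\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm.free}]
Fix $q$ and let $t\to\infty$. If \eqref{eq.weight} holds with an exponent $b$, then $|K_t(x,y)|\leq Ct^{-n/2}(1+q|y|)^b$ everywhere. At the point $(x,y)=2\sqrt t\,\kappa(x_0,y_0)$ we have $q|y|\sim\kappa^4$, while $t^{n/2}|K_t|\sim\kappa^{1/3}$ by \eqref{profile}. Hence $b\geq\frac1{12}$.

Suppose that \eqref{eq.angular} holds for some $s\leq\frac43$. Then it holds for $s=\frac43$. Concentrating $f$ near a sphere and using the continuity of $K_t$, we get $t^{n/2}\|K_t(x,r\,\cdot)\|_{L^4(\Sp^{n-1})}\leq C$ for all $x$ and $r>0$. Take $x=2\sqrt t\,\kappa x_0$ and $r=2\sqrt t\,\kappa|y_0|$. The image of surface measure under
\[
\eta\mapsto\rho(x_0,|y_0|\eta)=U_0\cos(\vartheta/2)-W_1(U_0)
\]
has a positive continuous density near $0$. We integrate the fourth power of the modulus of \eqref{profile} over $|\rho|\leq L\kappa^{-4/3}$ and let $t\to\infty$. This shows that $\int_{-L}^L|\Ai(-2\zeta/\gamma(U_0))|^4\,d\zeta$ is bounded independently of $L$. But $\Ai\notin L^4(\R)$, because $\Ai(-v)=\pi^{-1/2}v^{-1/4}\big(\cos(\frac23v^{3/2}-\frac\pi4)+o(1)\big)$ as $v\to\infty$ \cite[\S9.7]{NIST}. This contradiction completes the proof.
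\end{proof}

\appendix
\section{The Coulomb kernel in $\R^n$}

Here we justify the formula on which the preceding sections are based. From those sections we use only the elementary bounds \eqref{ellsize} and \eqref{taubound}.

\begin{theorem}\label{thm.kernel}
The function $F$ in \eqref{F} is independent of $c>0$, continuous in $(z,x,y)$, and holomorphic in $z\in\C\setminus(-\infty,0]$. If $\Re z\geq0$ and $z\neq0$, then $e^{-zH}f=\int F(z,\cdot,y)f(y)\,dy$ for every compactly supported $f\in L^2(\R^n)$.
\end{theorem}

\subsection{Convergence and the heat equation}
For $\theta\neq0$ the inner integral in \eqref{F} is independent of $c$, by \eqref{taubound} and Cauchy's theorem. If $c\geq4q|z|^{1/2}$, then \eqref{taubound} gives
\[
\big|e^{-q\sqrt z\,\tau(\xi,|\theta|)}\big|\leq(1+c/|\theta|)^{1/2},
\]
which is locally integrable on $\R^{n-1}$. The double integral then converges absolutely, locally uniformly in $z$ and in $(u,w)\in\C^2$. It is even in $w$. So $F$ is holomorphic in $(z,u,w^2)$, which proves the first assertion of the theorem.

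For $z=t>0$ we rescale $\xi$ and $\theta$ by $\sqrt t$ and choose $\bw\in\R^{n-1}$ with $|\bw|=w$. This gives
\begin{equation}\label{heat}
F=(2\pi)^{-n}\iint e^{-u\xi+\bw\cdot\theta}\,G(\xi,|\theta|)\,d\sigma\,d\theta,\qquad G(\xi,m)=e^{t(\xi^2-m^2)-q\tau(\xi,m)} .
\end{equation}
Since $\Re\tau>0$, this integral converges absolutely for every $c>0$.

\begin{lemma}\label{lem.heat}
For $t>0$ and $x,y\neq0$ we have $\partial_tF=\Delta_xF-q|x|^{-1}F$.
\end{lemma}

\begin{proof}
First regard $F$ as a function of independent variables $t,u,\bw$. From \eqref{heat},
\begin{equation}\label{id1}
\partial_tF=\partial_u^2F-\Delta_\bw F .
\end{equation}
Let $Z=m^2\partial_\xi+\xi m\,\partial_m$. Then $Z(\xi^2-m^2)=0$, and
\[
Z\Big(\frac1{\ell_\lambda}\Big)=-m\,\frac{(1+\lambda^2)\xi+(1-\lambda^2)m}{\ell_\lambda^2}=-m\,\partial_\lambda\Big(\frac\lambda{\ell_\lambda}\Big).
\]
As $\ell_{\pm1}=2m$, integration in $\lambda$ gives $Z\tau=-1$. Hence $ZG=qG$.

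We now integrate by parts in \eqref{heat}. There is no boundary term at $\theta=0$, because $G$ is locally bounded, and $m\partial_\xi\tau$ and $m\partial_m\tau$ are bounded on $\Re\xi=c$ by \eqref{ellsize}. The operators $u\Delta_\bw$, $\bw\cdot\nabla_\bw\partial_u$ and $(n-1)\partial_u$ have the effect of replacing $G$ by
\[
m^2\partial_\xi G,\qquad\xi\,(m\partial_m+n-1)G,\qquad-(n-1)\xi G,
\]
respectively. These add up to $ZG$, and therefore
\begin{equation}\label{id2}
u\Delta_\bw F+\bw\cdot\nabla_\bw\partial_uF+(n-1)\partial_uF=qF .
\end{equation}

Next fix $y$ and put $r=|x|$ and $v=w^2$. With derivatives taken in $x$,
\[
|\nabla u|^2=1,\quad\nabla u\cdot\nabla v=\frac vr,\quad|\nabla v|^2=\frac{4|y|v}r,\quad\Delta u=\frac{n-1}r,\quad\Delta v=\frac{2(n-1)|y|}r .
\]
On functions of $v=|\bw|^2$ we have $\Delta_\bw=4v\partial_v^2+2(n-1)\partial_v$ and $\bw\cdot\nabla_\bw=2v\partial_v$. The chain rule thus gives
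\[
r\Delta_xF=r\,\partial_u^2F+\bw\cdot\nabla_\bw\partial_uF+(n-1)\partial_uF+|y|\Delta_\bw F .
\]
Since $|y|=u-r$, identities \eqref{id1} and \eqref{id2} turn the right side into $r\,\partial_tF+qF$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.kernel}}
Let $y\neq0$, and let $p_t=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$ be the free heat kernel. Take $c=u/(2t)$ in \eqref{heat} and complete the squares. By \eqref{uw},
\begin{equation}\label{gauss}
F=p_t\cdot\Big(\frac t\pi\Big)^{n/2}\iint e^{-t\sigma^2-t|\theta-\bw/2t|^2}\,e^{-q\tau(u/2t+i\sigma,|\theta|)}\,d\sigma\,d\theta .
\end{equation}
So $F/p_t$ is the average of $e^{-q\tau}$ against a Gaussian probability measure, and $|F|\leq p_t$. By \eqref{taubound} and the inequality $\log(1+b)\leq\sqrt b$, we have $|e^{-q\tau}-1|\leq q|\tau|\leq2q(c|\theta|)^{-1/2}$. The average of $|\theta|^{-1/2}$ is $O(t^{1/4})$, whence
\begin{equation}\label{initial}
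|F-p_t|\les q\,t^{3/4}|y|^{-1/2}\,p_t .
\end{equation}

Derivatives of \eqref{heat} in $t$, $u$ and $\bw$ only insert polynomials in $(\xi,\theta)$. Moving the contour to $c=u/(2t)$ after differentiating, we obtain
\[
|\partial_tF|+|\partial_t^2F|+|\partial_uF|+|\nabla_\bw F|\leq C(1+u)^4p_t,
\]
locally uniformly in $t>0$. The function $F(t,\cdot,y)$ is locally Lipschitz, being a smooth function of $u$ and $w^2$. Moreover $|\nabla_xw|^2=|y|/|x|$ almost everywhere, and this is locally integrable because $n\geq2$.

Let $f\in C_c^\infty(\R^n\setminus\{0\})$ and $\psi(t)=\int F(t,\cdot,y)f(y)\,dy$. The bounds above show that $\psi\in C^1((0,\infty);L^2)$ and that $\psi(t)\in H^1$. By \eqref{initial}, $\psi(t)\to f$ in $L^2$ as $t\downarrow0$. Lemma~\ref{lem.heat} gives
\[
\langle\nabla\psi,\nabla\phi\rangle+q\langle|x|^{-1/2}\psi,|x|^{-1/2}\phi\rangle=-\langle\partial_t\psi,\phi\rangle
\]
for $\phi\in C_c^\infty(\R^n\setminus\{0\})$. This space is dense in $H^1(\R^n)$ for $n\geq2$. Hence $\psi(t)$ lies in the domain of $H$, and $\partial_t\psi=-H\psi$. It follows that $e^{-(t-t')H}\psi(t')$ is constant for $0<t'<t$, so $\psi(t)=e^{-tH}f$.

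For $f$ and $\phi$ as above, the two functions $\langle e^{-zH}f,\phi\rangle$ and $\iint F(z,x,y)f(y)\overline{\phi(x)}\,dy\,dx$ are holomorphic for $\Re z>0$ and continuous on $\{\Re z\geq0\}\setminus\{0\}$. They agree for $z>0$, and so they agree on this whole set. Since $F(z,\cdot,\cdot)$ is locally bounded, the identity extends by density to all compactly supported $f,\phi\in L^2$. \qed

\end{document}
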